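\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cone}{cone}
\title{An Elementary Approach to the Topology of the Cambrian Semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Myrto Kallipoliti and Henri M\"uhle proved that the closed intervals of a Cambrian semilattice are EL-shellable, and that an open interval is spherical if its top element is a join of atoms and contractible otherwise. In this article, we derive both results, for all Coxeter groups, from textbook facts on roots and the weak order. No result from the theory of sortable elements is assumed. The main step is a short induction showing that a join of sortable elements is sortable, and describing its inversions at the same time.
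\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
Anders Bj\"orner and Michelle Wachs showed in \cite{BW2} that the Tamari lattice is EL-shellable, and that each of its open intervals has the homotopy type of a point or a sphere. The Tamari lattice is the prototype of Nathan Reading's Cambrian lattices \cite{R06}, which are obtained by restricting the weak order on a finite Coxeter group $W$ to the elements that are sortable with respect to a Coxeter element $\gamma$, see \cite{R07}. For infinite $W$, the same restriction is the \emph{Cambrian semilattice} $C_\gamma$ of Nathan Reading and David Speyer \cite{RS}. The purpose of this article is to give short and self-contained proofs of the two main results of Myrto Kallipoliti and Henri M\"uhle on these posets. The first one reads as follows.

\begin{theorem}[{\cite[Theorem~1.1]{KM}}]
\label{thm:shellable}
Let $\gamma$ be a Coxeter element of a finite or infinite Coxeter group $W$. Then all closed intervals of $C_\gamma$ are EL-shellable.
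\end{theorem}

For finite $W$, there are proofs via quiver representations \cite{IT} (in the crystallographic case) and via subword complexes \cite{PS}. For arbitrary $W$, two routes are available. The original one in \cite{KM} rests on a covering lemma, which is assembled from results of \cite{RS} on cover reflections and on the projection $\pi_\downarrow^\gamma\colon W\to C_\gamma$. The other is to prove that the intervals are trim \cite{M}, hence left-modular, and to apply \cite{Liu}. It uses the same covering lemma, as well as semidistributivity, and it can be shortened by the theorem that extremal semidistributive lattices are trim \cite{TW}. Both routes depend on the fact that joins of sortable elements are sortable \cite[Theorem~7.1]{RS}. This fact is itself substantial: it is deduced in \cite{RS} from the monotonicity of $\pi_\downarrow^\gamma$, whose proof draws on the whole first part of that paper.

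We prove the statement on joins directly, in about one page. The idea is that the only difficult join is $s\vee x$, where $s$ is the first letter of $\gamma$, and that this join becomes easy once $s$ is moved to the end of $\gamma$. A sign computation then allows us to move $s$ back. The same induction determines the cone spanned by the inversions of a join, which makes the covering lemma immediate. After that, a few lines show that the labeling of \cite{KM} is an EL-labeling. We need no projections, cover reflections, aligned elements, semidistributivity or trimness, and we never compare two reduced words for $\gamma$.

The second result needs little extra work. An interval $[u,v]$ is \emph{nuclear} if its atoms have join $v$.

\begin{theorem}[{\cite[Theorems~1.2 and~4.3]{KM}}]
\label{thm:topology}
Let $W$ and $\gamma$ be as above, let $u<v$ in $C_\gamma$, and let $k$ be the number of atoms of $[u,v]_\gamma$. If $[u,v]_\gamma$ is nuclear, then the open interval $(u,v)_\gamma$ is homotopy equivalent to a sphere of dimension $k-2$. Otherwise it is contractible.
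\end{theorem}

The finite case goes back to \cite{R05}. Instead of counting falling chains as in \cite{KM}, we apply the crosscut theorem, in the manner of Patricia Hersh and Karola M\'esz\'aros \cite{HM} and of Thomas McConville \cite{McC}.

\smallskip

Section~\ref{sec:preliminaries} fixes notation and lists the standard facts that we assume. Joins are treated in Section~\ref{sec:joins}. We prove Theorem~\ref{thm:shellable} in Section~\ref{sec:shellability} and Theorem~\ref{thm:topology} in Section~\ref{sec:applications}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Posets and EL-Shellability}
Suppose that the cover relations $x\lessdot y$ of a finite bounded poset are labeled by integers. A maximal chain of a closed interval is \emph{rising} if its labels, read from bottom to top, strictly increase. The labeling is an \emph{EL-labeling} if each closed interval has exactly one rising maximal chain, and the label sequence of this chain lexicographically precedes that of every other maximal chain of the interval. A poset with such a labeling is \emph{EL-shellable}, see \cite{BW1}. Topological statements about a poset refer to its order complex, and the empty poset counts as a sphere of dimension $-1$.

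\subsection{Coxeter Groups and Weak Order}
Let $W$ be a Coxeter group with finite set $S$ of simple generators, identity $\varepsilon$ and length function $\ell$, and let $m(r,s)$ be the order of $rs$. The \emph{weak order} is defined by $u\le v$ if $\ell(v)=\ell(u)+\ell(u^{-1}v)$. The symbols $\le$ and $\vee$ always refer to this order.

Let $V$ be the real vector space with basis $\{e_s\mid s\in S\}$ and bilinear form $B(e_r,e_s)=-2\cos\bigl(\pi/m(r,s)\bigr)$. For $r\ne s$ we have $B(e_r,e_s)\le0$, with equality precisely when $r$ and $s$ commute. The group $W$ acts on $V$ by $s\xi=\xi-B(e_s,\xi)e_s$. The vectors $we_s$ are the \emph{roots}, and every root is either \emph{positive} (all coordinates $\ge0$) or \emph{negative} (all coordinates $\le 0$). Let $\inv(w)$ be the set of positive roots $\beta$ such that $w^{-1}\beta$ is negative. We use the following facts from \cite[Chapters~1, 3 and~4]{BB}.
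\begin{enumerate}
\item[(W1)] If $a_1\cdots a_k$ is a reduced word for $w$, then $\inv(w)$ consists of the roots $a_1\cdots a_{i-1}e_{a_i}$ for $1\le i\le k$. All reduced words for $w$ use the same set of letters. If $p\in W$ and $a,s\in S$ satisfy $pe_a=e_s$, then $pa=sp$.
\item[(W2)] We have $u\le v$ if and only if $\inv(u)\subseteq\inv(v)$. Intervals are finite, and elements with a common upper bound have a join.
\item[(W3)] For $s\in S$, the map $w\mapsto sw$ is a poset isomorphism from the filter $\{w\mid s\le w\}$ to the ideal $\{w\mid s\not\le w\}$. Hence $s(x\vee y)=sx\vee sy$ whenever $s\le x,y$ and $x\vee y$ exists.
\item[(W4)] If distinct $r,s\in S$ have an upper bound, then $m(r,s)$ is finite, and the word $rsr\cdots$ with $m(r,s)$ letters is a reduced word for $r\vee s$.
\end{enumerate}

Write $\cone(w)$ for the set of nonnegative linear combinations of $\inv(w)$, so that $\cone(\varepsilon)=\{0\}$ and $\cone(s)=\mathbb{R}_{\ge0}e_s$. A root in $\cone(w)$ is positive and is made negative by $w^{-1}$, so it lies in $\inv(w)$. Thus (W2) and (W1) give
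\begin{align}
u\le v\quad&\text{if and only if}\quad\cone(u)\subseteq\cone(v),\label{eq:order}\\
\cone(w)&=\cone(s)+s\cone(sw)\quad\text{if } s\le w.\label{eq:cone}
\end{align}

\subsection{Sortable Elements and Cambrian Semilattices}
A \emph{Coxeter word} is a word $\gamma$ in $S$ without repeated letters, and $|\gamma|$ is its number of letters. The Coxeter elements of $W$ are given by the Coxeter words that use all of $S$, but it is convenient to allow shorter words, too. Number the positions of $\gamma^\infty=\gamma|\gamma|\gamma|\cdots$ by $1,2,3,\ldots$. Let $w$ lie in the subgroup generated by the letters of $\gamma$. The lexicographically first set of positions that carries a reduced word for $w$ is denoted by $\alpha_\gamma(w)$, and the word it carries is the \emph{$\gamma$-sorting word} of $w$.

Call a set of positions \emph{nested} if, along with any occurrence of a letter, it contains all earlier occurrences of that letter. The element $w$ is \emph{$\gamma$-sortable} if $\alpha_\gamma(w)$ is nested. (Equivalently, the sets of letters taken from successive copies of $\gamma$ weakly decrease.) The \emph{Cambrian semilattice} $C_\gamma$ is the set of $\gamma$-sortable elements under weak order. We write $[u,v]_\gamma$ and $(u,v)_\gamma$ for its intervals.

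The next two statements are well known, see \cite[Section~1.1 and Proposition~2.29]{RS}. We include their proofs for completeness.

\begin{lemma}
\label{lem:nested}
If a nested set $I$ carries a reduced word for $w$, then $I=\alpha_\gamma(w)$, and hence $w\in C_\gamma$.
\end{lemma}
\begin{proof}
Otherwise the first position where the two sets differ belongs to $\alpha_\gamma(w)$. Let $t$ be its letter, and let $p$ be the common part of the two words before it. Then $p^{-1}w$ has a reduced word starting with $t$ and, since $I$ is nested, another one avoiding $t$. This contradicts (W1).
\end{proof}

\begin{proposition}
\label{prop:recursion}
Let $s\delta$ be a Coxeter word with first letter $s$, and let $w\in W$.
\begin{enumerate}
\item[(i)] If $s\not\le w$, then $w\in C_{s\delta}$ if and only if $w\in C_\delta$. In this case the two sorting words agree.
\item[(ii)] If $s\le w$, then $w\in C_{s\delta}$ if and only if $sw\in C_{\delta s}$. In this case $\alpha_{s\delta}(w)=\{1\}\cup\{i+1\mid i\in\alpha_{\delta s}(sw)\}$.
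\end{enumerate}
Moreover, $C_\delta\subseteq C_{s\delta}\cap C_{\delta s}$, and no element of $C_\delta$ lies above $s$.
\end{proposition}
\begin{proof}
A nested set for $s\delta$ either avoids the letter $s$, and is then the same thing as a nested set for $\delta$, or it consists of position $1$ followed by a nested set for $\delta s$, because $(s\delta)^\infty=s(\delta s)^\infty$. If it carries a reduced word for $w$, then by (W1) the second case occurs precisely when $s\le w$. A nested set for $\delta$ can also be read as one for $\delta s$. Now apply Lemma~\ref{lem:nested}.
\end{proof}

\section{Joins in $C_\gamma$}
\label{sec:joins}
The following theorem is the core of this article.

\begin{theorem}
\label{thm:join}
Let $\gamma$ be a Coxeter word, and let $x,y\in C_\gamma$ have an upper bound in $W$. Then
\[
x\vee y\in C_\gamma\qquad\text{and}\qquad\cone(x\vee y)=\cone(x)+\cone(y).
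\]
\end{theorem}

Its proof requires one lemma, which moves a letter from the end of a Coxeter word to the front. The tool is the skew-symmetric form of \cite{Sp} and \cite[Section~3]{RS}.

\begin{lemma}
\label{lem:last}
Let $\delta s$ be a Coxeter word with last letter $s$. If $w\in C_{\delta s}$ and $s\le w$, then $w\in C_{s\delta}$.
\end{lemma}
\begin{proof}
For a Coxeter word $\gamma$, define a skew-symmetric form $\omega_\gamma$ on the span of the vectors $e_a$, for $a$ in $\gamma$, by
\[
\omega_\gamma(e_a,e_b)=-B(e_a,e_b)\ge0\quad\text{if $a$ precedes $b$ in $\gamma$.}
\]
If $t\theta$ is a Coxeter word with first letter $t$, then $\omega_\theta$ is a restriction of $\omega_{t\theta}$, and
\begin{equation}
\label{eq:rotate}
\omega_{\theta t}(\xi,\xi')=\omega_{t\theta}(t\xi,t\xi').
\end{equation}
Indeed, for $a$ in $\theta$ we have $te_a=e_a+k_ae_t$, where $k_a=\omega_{t\theta}(e_t,e_a)=\omega_{\theta t}(e_a,e_t)$. Hence $\omega_{t\theta}(te_a,te_t)=k_a$ and $\omega_{t\theta}(te_a,te_b)=\omega_\theta(e_a,e_b)+k_ak_b-k_bk_a$ for $a,b$ in $\theta$, which is \eqref{eq:rotate} on basis vectors.

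Since $e_s\in\inv(w)$, the $\delta s$-sorting word of $w$ factors as $paq$, where $a$ is a letter and $pe_a=e_s$. Apply Proposition~\ref{prop:recursion} repeatedly, starting with $w$ and $\delta s$. Each step either deletes the first letter of the Coxeter word, or moves it to the end while stripping it off the sorting word. Stop just before the distinguished letter $a$ is stripped off. We have then reached a Coxeter word $\eta$ that starts with $a$ and contains all letters of $q$, and \eqref{eq:rotate} yields
\begin{equation}
\label{eq:transport}
\omega_\eta(\xi,\xi')=\omega_{\delta s}(p\xi,p\xi')
\end{equation}
for all $\xi,\xi'$ in the domain of $\omega_\eta$.

Suppose that some letter of $q$ does not commute with $a$, and write $q=q'bq''$, where $b$ is the first such letter. By (W1), both $\beta=aq'e_b$ and $p\beta$ are positive roots. The $e_b$-coordinate of $\beta$ is $1$, as $b$ does not occur in $aq'$. Since $a$ is first in $\eta$ and $s$ is last in $\delta s$, we obtain from \eqref{eq:transport} the contradiction
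\[
0<\omega_\eta(e_a,e_b)\le\omega_\eta(e_a,\beta)=\omega_{\delta s}(e_s,p\beta)\le0.
\]
So $a$ commutes with every letter of $q$, and since $aq$ is reduced, $a$ does not occur in $q$. Removing the distinguished $a$ from $\alpha_{\delta s}(w)$ therefore leaves a nested set. This set carries $pq$, which is a reduced word for $sw$ because $pa=sp$ and $\ell(sw)=\ell(w)-1$. Thus $sw\in C_{\delta s}$, and $w\in C_{s\delta}$ by Proposition~\ref{prop:recursion}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
We use induction on $N=\ell(x\vee y)+|\gamma|$, for all Coxeter words at once. If $\gamma$ is empty, then $x=y=\varepsilon$. Otherwise write $\gamma=s\delta$ with $s\in S$. Up to symmetry there are three cases.

(1) Let $s\not\le x$ and $s\not\le y$. Then $x,y\in C_\delta\subseteq C_\gamma$, and the induction hypothesis for $\delta$ applies.

(2) Let $s\le x$ and $s\le y$. Then $sx,sy\in C_{\delta s}$, and $sx\vee sy=s(x\vee y)$ is shorter than $x\vee y$. Apply the induction hypothesis to $sx$ and $sy$, and return to $x$ and $y$ by Proposition~\ref{prop:recursion}(ii) and \eqref{eq:cone}.

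Note that (1) and (2) are now available for every Coxeter word with $|\gamma|$ letters and every pair whose join has length at most $\ell(x\vee y)$.

(3) Let $s\not\le x$ and $s\le y$. Then $x\in C_\delta$, and $w=s\vee x$ exists and lies below $x\vee y$. We claim that
\begin{equation}
\label{eq:claim}
w\in C_{\delta s}\qquad\text{and}\qquad\cone(w)=\cone(s)+\cone(x).
\end{equation}
This is clear if $x=\varepsilon$. Otherwise $\delta$ is nonempty, and its first letter $r\ne s$ is also the first letter of $\delta s$. Both $s$ and $x$ belong to $C_{\delta s}$. If $r\not\le x$, then \eqref{eq:claim} is case (1) for the word $\delta s$ and the pair $s,x$. If $r\le x$, then $w$ is an upper bound for $r$ and $s$. By (W4), Lemma~\ref{lem:nested} and (W1), we have $r\vee s\in C_{\delta s}$ and $\cone(r\vee s)=\cone(r)+\cone(s)$. The pair $r\vee s,\,x$ has join $w$, and it falls under case (2) for the word $\delta s$. Since $\cone(r)\subseteq\cone(x)$, this again gives \eqref{eq:claim}.

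Lemma~\ref{lem:last} now shows that $w\in C_\gamma$. The pair $w,y$ has join $x\vee y$, and it falls under case (2) for $\gamma$. Hence $x\vee y\in C_\gamma$, and its cone is $\cone(s)+\cone(x)+\cone(y)$. The first summand is contained in the last one, which finishes the proof.
\end{proof}

In particular, every closed interval of $C_\gamma$ is a finite lattice whose joins are those of the weak order. The statement on cones enters only through the following consequence.

\begin{corollary}
\label{cor:cancel}
Let $s\delta$ be a Coxeter word with first letter $s$, and let $x,y\in C_\delta$. If $s\vee x$ exists and $y\le s\vee x$, then $y\le x$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:join} gives $\cone(y)\subseteq\mathbb{R}_{\ge0}e_s+\cone(x)$. By (W1), the $e_s$-coordinate vanishes on $\cone(x)$ and on $\cone(y)$. Hence $\cone(y)\subseteq\cone(x)$, and \eqref{eq:order} applies.
\end{proof}

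\begin{remark}
What we contribute in this section is the argument, since the statements are known. The first assertion of Theorem~\ref{thm:join} is the join half of \cite[Theorem~7.1]{RS}, and the second holds for all joins in the weak order \cite{D,HL}. Lemma~\ref{lem:last} is implicit in \cite[Sections~5 and~7]{RS}; for finite $W$, compare \cite[Lemmas~2.9 and~2.10]{R07}. Replacing $x$ by $s\vee x$ is a step in \cite[Proposition~3.2]{R07}, where the sortability of $s\vee x$ comes from the bijection with noncrossing partitions. Passing through $r\vee s$ is the familiar device of \cite[Lemma~2.1]{BEZ}. The shortcut lies in applying this device to the rotated word $\delta s$.
\end{remark}

\section{EL-Shellability of the Intervals of $C_\gamma$}
\label{sec:shellability}

\subsection{The Labeling}
Following \cite{KM}, we label a cover relation $x\lessdot y$ of $C_\gamma$ by
\[
\lambda_\gamma(x,y)=\min\bigl(\alpha_\gamma(y)\setminus\alpha_\gamma(x)\bigr).
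\]
The set on the right is nonempty because $\ell(y)>\ell(x)$. If $s$ is the first letter of $\gamma$, then Proposition~\ref{prop:recursion} shows that
\begin{equation}
\label{eq:one}
\lambda_\gamma(x,y)=1\quad\text{if and only if}\quad s\not\le x\text{ and }s\le y.
\end{equation}

\subsection{Properties of the Labeling}
Call $[u,v]_\gamma$ \emph{split} if the first letter $s$ of $\gamma$ satisfies $s\not\le u$ and $s\le v$. The next lemma condenses the recursion used in \cite{KM}, and the one after it is the covering lemma of that paper.

\begin{lemma}
\label{lem:split}
Every interval $[u,v]_\gamma$ with $u<v$ is isomorphic to a split interval, for some Coxeter word, by an isomorphism that preserves the relative order of the labels.
\end{lemma}
\begin{proof}
Write $\gamma=s\delta$ with $s\in S$, and suppose that $[u,v]_\gamma$ is not split. We use Proposition~\ref{prop:recursion}. If $s\not\le v$, then $[u,v]_\gamma=[u,v]_\delta$, and passing from $\gamma^\infty$ to $\delta^\infty$ renumbers the relevant positions monotonically. If $s\le u$, then by (W3) the map $x\mapsto sx$ is an isomorphism onto $[su,sv]_{\delta s}$, and it lowers each label by $1$. Either step decreases $\ell(v)+|\gamma|$, so repeating these steps leads to a split interval.
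\end{proof}

\begin{lemma}
\label{lem:atom}
Let $[u,v]_{s\delta}$ be split, where $s\in S$. Then $s\vee u$ is an atom of this interval, and it is the only atom above $s$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:join}, the element $s\vee u$ belongs to $[u,v]_{s\delta}$, and it is the least element of this interval above $s$. If $y\in C_{s\delta}$ and $u\le y<s\vee u$, then $s\not\le y$. Thus $u,y\in C_\delta$, and Corollary~\ref{cor:cancel} gives $y=u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shellable}}
It suffices to prove the following statement, which applies to any reduced word for the given Coxeter element.

\begin{theorem}
For every Coxeter word $\gamma$, the map $\lambda_\gamma$ is an EL-labeling of each closed interval of $C_\gamma$.
\end{theorem}
\begin{proof}
We show that $[u,v]_\gamma$ has a unique rising maximal chain and that this chain is lexicographically first, by induction on the cardinality of the interval, for all $\gamma$ at once. The case $u=v$ is trivial, so by Lemma~\ref{lem:split} we may assume that the interval is split. Let $s$ be the first letter of $\gamma$, and put $z=s\vee u$.

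By \eqref{eq:one}, every maximal chain carries the label $1$ exactly once, namely where it first gets above $s$. A rising maximal chain must therefore start with the label $1$. By Lemma~\ref{lem:atom}, there is exactly one way to start with this label, namely $u\lessdot z$. By induction, $[z,v]_\gamma$ has a unique rising maximal chain, which is lexicographically first, and its labels exceed $1$ by \eqref{eq:one}. Extending it by $u\lessdot z$ gives the unique rising maximal chain of $[u,v]_\gamma$. Any other maximal chain either starts with a larger label, or passes through $z$ and is lexicographically larger from there on.
\end{proof}

\section{Applications}
\label{sec:applications}
For the homotopy type we use the crosscut theorem \cite[Theorem~10.8]{Bj}: if $L$ is a finite lattice with $\hat0<\hat1$, then $L\setminus\{\hat0,\hat1\}$ is homotopy equivalent to the simplicial complex of those sets of atoms whose join is not $\hat1$. The next lemma determines this complex. In an interval $[u,v]_\gamma$, the empty join is understood to be $u$.

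\begin{lemma}
\label{lem:independent}
No atom of $[u,v]_\gamma$ lies below the join of the other atoms.
\end{lemma}
\begin{proof}
We again use induction on the cardinality of the interval, and we may assume that it is split. Write $\gamma=s\delta$ with $s\in S$, and let $A$ be the set of atoms other than $z=s\vee u$. By Lemma~\ref{lem:atom} we have $A\cup\{u\}\subseteq C_\delta$, so $v'=\bigvee A$ lies in $C_\delta$ by Theorem~\ref{thm:join}. Hence $z\not\le v'$, and $[u,v']_\gamma$ is a smaller interval whose set of atoms is $A$.

Now let $y\in A$, and put $x=\bigvee\bigl(A\setminus\{y\}\bigr)\in C_\delta$. By induction $y\not\le x$, so Corollary~\ref{cor:cancel} gives $y\not\le s\vee x=z\vee x$. This is the join of the atoms other than $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
By Lemma~\ref{lem:independent}, no proper subset of the $k$ atoms has join $v$. The complex in the crosscut theorem is therefore the boundary of a $(k-1)$-simplex if $[u,v]_\gamma$ is nuclear, and the whole simplex otherwise.
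\end{proof}

Taking reduced Euler characteristics, we recover the M\"obius function of $C_\gamma$: the value $\mu(u,v)$ is $(-1)^k$ for a nuclear interval with $k$ atoms, and $0$ for all other intervals. We end with an illustration in an infinite group.

\begin{example}
Let $W$ be of type $\tilde A_2$, let $\gamma=s_1s_2s_3$, and consider $u=s_1s_2$ and $v=s_1s_2s_3|s_1s_3$. Two steps of Lemma~\ref{lem:split} turn $[u,v]_\gamma$ into the split interval $[\varepsilon,s_3s_1s_3]_{s_3s_1s_2}$. This is a pentagon, whose maximal chains have the labels $(1,2,4)$ and $(2,1)$. In $[u,v]_\gamma$ these labels read $(3,4,6)$ and $(4,3)$. The interval is nuclear with two atoms, and $(u,v)_\gamma$ is homotopy equivalent to a $0$-sphere.
\end{example}

\end{document}
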